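\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\crank}{\mathsf{cr}}
\newcommand{\dtw}{\mathsf{dtw}}
\newcommand{\ladder}{\mathrm{L}}
\newcommand{\cycleCh}{\mathrm{CC}}
\newcommand{\treeCh}{\mathrm{TC}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the butterfly minor theorem for cycle rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel, Kwon, Lee, and Wiederrecht proved that large cycle rank forces a large directed ladder, cycle chain, or tree chain as a butterfly minor.
We give a short and self-contained proof.
It does not use the directed grid theorem, which answers a question of theirs.
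If that theorem is allowed, then the proof becomes shorter still, and a double-exponential factor in their bound drops to $\mathcal{O}(k^3\log k)$.
\end{abstract}

\section{Introduction}

Long paths are the only obstructions to small \textsl{treedepth} in undirected graphs~\cite{NO}.
The corresponding parameter for digraphs is \textsl{cycle rank}, which Eggan~\cite{Eggan} defined in his work on star height.
It counts the rounds needed to destroy all directed cycles when each round deletes one vertex from every strongly connected component.
Hatzel, Kwon, Lee, and Wiederrecht~\cite{HKLW} showed that its obstructions form three families: the \textsl{ladders} $\ladder_k$, the \textsl{cycle chains} $\cycleCh_k$, and the \textsl{tree chains} $\treeCh_k$, all defined in Section~\ref{sec:obstructions}.

\begin{theorem}[Hatzel, Kwon, Lee, and Wiederrecht~\cite{HKLW}]\label{thm:main}
There is a function $f\colon\N\to\N$ such that, for all $k\in\N$, each digraph of cycle rank at least $f(k)$ has one of $\ladder_k$, $\cycleCh_k$, and $\treeCh_k$ as a butterfly minor.
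\end{theorem}

Their proof, the only one we know of, first applies the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK} to bound the directed treewidth.
It then builds a recursive decomposition and repairs it, through a long case analysis, until a tree chain can be read off.
They ask whether the grid theorem can be avoided.

We give a proof that needs neither the grid theorem nor a decomposition.
It quotes only the classical theorems of Menger, Ramsey, Erd\H{o}s--Szekeres, and K\H{o}v\'ari--S\'os--Tur\'an.
The resulting function $f$ is a tower of exponentials whose height grows with $k$.
However, all of this growth comes from one step, and that step is immediate for digraphs of bounded directed treewidth.
So the same proof also gives the following.

\begin{theorem}\label{thm:bound}
If a digraph $G$ has none of $\ladder_k$, $\cycleCh_k$, and $\treeCh_k$ as a butterfly minor, then its cycle rank is at most $6k^3\lceil\log(18k^2)\rceil\,(\dtw(G)+1)$, where $\dtw$ denotes directed treewidth.
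\end{theorem}

Hence Theorem~\ref{thm:main} holds with $f(k)=\mathcal{O}(k^3\log k)\cdot f_{\dtw}(k-1)$, where $f_{\dtw}$ is any function for which the directed grid theorem holds.
The corresponding factor in~\cite{HKLW} is double-exponential in $k$.
The new bound is elementary by~\cite{HKMM}, and it is polynomial for planar digraphs by~\cite{HKK}.
It would be polynomial for all digraphs by the grid theorem recently announced in~\cite{CILNS}.

\medskip

Let us outline the proof.
A \textsl{strong chain} is a sequence of strongly connected subdigraphs in which consecutive members intersect and all other pairs are disjoint.
A long strong chain yields a ladder or a cycle chain, so we may assume that there is none.
We then use this assumption in three ways.
\begin{itemize}
\item A longest strong chain ending in a member $R$ of large cycle rank provides vertices $a,b$ of $R$ such that \emph{every} path from $a$ to $b$ in $R$ meets \emph{every} part of $R$ of large cycle rank.
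\item Given many disjoint such parts, one path from $a$ to $b$ runs through all of them, and each part inherits the property of $R$. A path from $b$ back to $a$ has to jump over two parts at once. This is exactly the recursive step in the definition of a tree chain.
\item The disjoint parts exist. Otherwise we find a large set of well-connected vertices, then a grid, and then disjoint paths that close a portion of the grid into a long strong chain.
\end{itemize}
The first two items, treated in Section~\ref{sec:tight}, replace the decompositions of~\cite{HKLW}. The third replaces the grid theorem.

\medskip

Several ideas come from earlier work.
The plan of assembling a tree chain from disjoint parts is that of~\cite{HKLW}, and strong chains and Lemma~\ref{lem:ears} play the roles of their mixed chains and laced paths.
The choice of a longest strong chain adapts the path argument of Gy\'arf\'as~\cite{Gyarfas}.
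The third item follows the outline of the proof of Younger's conjecture by Reed, Robertson, Seymour, and Thomas~\cite{RRST}.
From there we take the use of a minimum hitting set, the passage from two intersecting linkages to a grid, and the closing of a grid by monotone return paths.
Alternatives between sparsely and densely intersecting linkages, as in Lemma~\ref{lem:web}, appear in~\cite{RW,KK}, and random choices of paths between terminals appear in~\cite{GM}.

\medskip

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:obstructions} defines the obstructions and shows how to recognise them, and Section~\ref{sec:tight} constructs tree chains.
Section~\ref{sec:grids} contains the lemmas on grids.
Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} closes with a remark and a question.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary, and $g^j$ is the $j$-th iterate of a function $g$.
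Digraphs are finite and loopless; deleting loops lowers the cycle rank by at most one.
Paths, walks, and cycles are directed, and a path may have just one vertex.
An \emph{$(a,b)$-path} runs from $a$ to $b$, and $aPb$ is the subpath of $P$ from $a$ to $b$.
The words \emph{meet}, \emph{avoid}, and \emph{disjoint} refer to vertices.
A \emph{linkage} is a set of pairwise disjoint paths.
We abbreviate `non-empty and strongly connected' to \emph{strong}.

\subsection{Butterfly minors}

A \emph{butterfly contraction} contracts an edge whose tail has out-degree one or whose head has in-degree one.
A \emph{butterfly minor} of $G$ arises from a subdigraph of $G$ by such contractions.
Each contraction that we need is an instance of the following observation.

\begin{observation}\label{obs:contract}
Let $S$ be a path in a digraph, and consider the edges not in $S$.
If none of them has its tail on $S$ strictly before a vertex where one of them has its head, then butterfly contractions reduce $S$ to one vertex.
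\end{observation}
\begin{proof}
Let $c$ be the last vertex of $S$ that is the head of such an edge, or the first vertex of $S$ if there is none.
On $S$, the vertices before $c$ have out-degree one and those after $c$ have in-degree one, so all of them can be contracted into $c$.
\end{proof}

\subsection{Cycle rank}

The \emph{cycle rank} $\crank(G)$ is $0$ if $G$ is acyclic, and it is $1+\min_{v}\crank(G-v)$ if $G$ is strong and has at least two vertices.
Otherwise it is the largest cycle rank of a strong component of $G$.
It follows that $\crank(G)\le\crank(G-X)+|X|$ for all $X\subseteq V(G)$.
The next lemma is a form of Gruber's bound on directed pathwidth~\cite{Gruber}.

\begin{lemma}\label{lem:order}
The vertices of any digraph $D$ have a linear order such that, for each initial segment $U$, some set of at most $\crank(D)$ vertices meets all edges from $V(D)\setminus U$ to $U$.
\end{lemma}
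\begin{proof}
We use induction on $|V(D)|$, the case of at most one vertex being trivial.
If $D$ is not strong, concatenate the orders of its strong components so that all edges between components go forwards. An initial segment splits at most one component.
If $D$ is strong, choose $v$ with $\crank(D-v)=\crank(D)-1$, put $v$ in front of the order of $D-v$, and add $v$ to each of the sets.
\end{proof}

\subsection{Classical theorems}

We use the following four results.
\begin{itemize}
\item \emph{Menger's theorem}~\cite{Menger}. For $A,B\subseteq V(G)$ and $s\in\N$, either there are $s$ disjoint paths from $A$ to $B$ without internal vertices in $A\cup B$, or some set of fewer than $s$ vertices meets all paths from $A$ to $B$.
\item \emph{Ramsey's theorem}~\cite{Ramsey}. If $q$ is large in terms of $c$ and $n$, then for every colouring of the $4$-subsets of $[q]$ with $c$ colours, some $n$-subset has all its $4$-subsets coloured alike.
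\item \emph{The Erd\H{o}s--Szekeres theorem}~\cite{ES}. Any sequence of $(n-1)^2+1$ distinct numbers has a monotone subsequence of length $n$.
\item \emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. If $n$ is large in terms of $t\in\N$ and $\varepsilon>0$, then every bipartite graph with $n$ vertices on each side and at least $\varepsilon n^2$ edges contains $K_{t,t}$.
\end{itemize}

\section{The three obstructions, strong chains, and tracks}\label{sec:obstructions}

The \emph{ladder} $\ladder_k$ consists of disjoint paths $p_1\cdots p_k$ and $q_1\cdots q_k$, with edges in both directions between $p_i$ and $q_{k+1-i}$ for each $i\in[k]$.
The \emph{cycle chain} $\cycleCh_k$ has vertices $v_1,\dots,v_k$, with edges in both directions between $v_i$ and $v_{i+1}$ for each $i\in[k-1]$.

The \emph{tree chain} $\treeCh_k$ has a \emph{first} and a \emph{last} vertex, called $t_k$ and $s_k$ in~\cite{HKLW}.
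The digraph $\treeCh_0$ is a single vertex.
For $k\ge1$, take two disjoint copies of $\treeCh_{k-1}$ and add an edge from the last vertex of each copy to the first vertex of the other.
The first vertex of one copy is declared first, and the last vertex of the other copy is declared last.

\paragraph{Strong chains.}
A \emph{strong chain of length $m$} in $G$ is a sequence $H_1,\dots,H_m$ of strong subdigraphs of $G$ such that $H_i$ meets $H_j$ if and only if $|i-j|\le1$.
We allow one member to contain another.

A \emph{back ear} of a path $P$ is a path from a vertex $b$ of $P$ to an earlier vertex $a$ of $P$ that has no internal vertex on $P$. Its \emph{span} is $aPb$.

\begin{lemma}\label{lem:ears}
Let $P$ be an $(x,y)$-path and $Q$ a $(y,x)$-path, where $x\ne y$.
For some $n\ge1$, the path $Q$ contains back ears $E_1,\dots,E_n$ of $P$ whose spans cover all edges of $P$, such that
\begin{enumerate}
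\item the cycles formed by the ears $E_i$ with their spans are a strong chain of length $n$, and
\item $P\cup E_1\cup\dots\cup E_n$ has $\cycleCh_{n+1}$ as a butterfly minor.
\end{enumerate}
\end{lemma}
\begin{proof}
For each edge $e$ of $P$, the path $Q$ must pass from the part of $P$ after $e$ to the part before $e$, so it contains a back ear whose span contains $e$.
Take a minimal set of back ears in $Q$ whose spans cover $E(P)$.
They are internally disjoint.
Let their spans be $a_1Pb_1,\dots,a_nPb_n$, listed in the order of their first vertices.
By minimality, in the order of $P$ we have $a_i<a_{i+1}\le b_i<b_{i+1}$ and $b_i<a_{i+2}$ whenever these vertices are defined.
This proves (1).

The paths $S_0=a_1$, $S_i=a_{i+1}Pb_i$ for $i\in[n-1]$, and $S_n=b_n$ are disjoint.
The path $P$ leads from the last vertex of $S_{i-1}$ to the first vertex of $S_i$, and $E_i$ leads from the last vertex of $S_i$ to the first vertex of $S_{i-1}$.
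Observation~\ref{obs:contract} now gives (2).
\end{proof}

\begin{lemma}\label{lem:chain}
A digraph with a strong chain of length $6k^2$ has $\ladder_k$ or $\cycleCh_k$ as a butterfly minor.
\end{lemma}
\begin{proof}
Let $H_1,\dots,H_m$ be the chain, where $m=6k^2$, and choose $x\in V(H_1)$ and $y\in V(H_m)$.
Walk from $x$ to $y$, first inside $H_1$, then inside $H_2$, and so on, and delete closed subwalks to obtain a path $P$.
We can label the vertices of $P$ so that $v\in V(H_{\lambda(v)})$ and the labels $\lambda(v)$ increase weakly from $\lambda(x)=1$ to $\lambda(y)=m$.
A vertex of $P$ in $H_i$ has a label within one of $i$.
So for $j\ge i+3$, all vertices of $P$ in $H_i$ precede all those in $H_j$.
In the same way we obtain a $(y,x)$-path $Q$ on which they occur in the opposite order.

Apply Lemma~\ref{lem:ears}. If $n\ge k$, we have found $\cycleCh_k$.
Otherwise, as $(k-1)(6k+1)<m-1$, some ear $E\subseteq Q$ has a span $aPb$ with $\lambda(b)-\lambda(a)\ge 6k+2$.
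For $j\in[2k]$, let $B_j=H_{\lambda(a)+3j}$.
These subdigraphs are pairwise disjoint and avoid $a$ and $b$.
Each of them separates $a$ from $b$ in the underlying graph of $H_1\cup\dots\cup H_m$, and so it meets both $aPb$ and $E$.
The path $aPb$ visits $B_1,\dots,B_{2k}$ in this order, and $E$ visits them in reverse.

In $B_j$ choose a shortest path $Z_j$ from $E$ to $aPb$ if $j$ is odd, and from $aPb$ to $E$ if $j$ is even.
For $i\in[k]$, the end of $Z_{2i-1}$ precedes the start of $Z_{2i}$ on $aPb$, and the end of $Z_{2i}$ precedes the start of $Z_{2i-1}$ on $E$.
By Observation~\ref{obs:contract}, we can contract the two subpaths between these pairs of vertices to $p_i$ and $q_{k+1-i}$, respectively. This yields $\ladder_k$.
\end{proof}

\paragraph{Tracks.}
A \emph{$0$-track from $a$ to $b$} is an $(a,b)$-path.
For $k\ge1$, a \emph{$k$-track from $a$ to $b$} consists of two disjoint $(k-1)$-tracks, one from $a'$ to $b'$ and one from $a''$ to $b''$, and four paths:
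\[
\text{from $a$ to $a'$,}\qquad\text{from $b'$ to $a''$,}\qquad\text{from $b''$ to $a'$,}\qquad\text{from $b''$ to $b$.}
\]
Apart from $a',b',a'',b''$, the vertices of these paths are new and distinct. The first and the last path may have length zero.
Prolonging a $k$-track at either end by a new path again gives a $k$-track.

\begin{lemma}\label{lem:track}
Every $k$-track has $\treeCh_k$ as a butterfly minor.
\end{lemma}
\begin{proof}
We show by induction that a $k$-track from $a$ to $b$ can be contracted to $\treeCh_k$, with $a$ becoming first and $b$ becoming last, even in the presence of further edges entering $a$ or leaving $b$.
For $k=0$, this is Observation~\ref{obs:contract}.
For $k\ge1$, use that observation to contract the first and the last of the four paths to vertices, and the other two to edges.
Now further edges enter each $(k-1)$-track only at its start and leave it only at its end, so the induction hypothesis applies to both.
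\end{proof}

\section{Tight triples}\label{sec:tight}

Throughout this section, $G$ is a digraph with no strong chain of length $m$.
We assume that $g\colon\N\to\N$ satisfies $g(r)\ge r$ and the following condition for all $r$.
\begin{itemize}
\item[$(\ast)$] Every subdigraph of $G$ of cycle rank at least $g(r)$ contains $3m$ pairwise disjoint strong subdigraphs of cycle rank at least $r$.
\end{itemize}
Such a function is supplied in Section~\ref{sec:proof}.

Let $R$ be a strong subdigraph of $G$ and let $a,b\in V(R)$.
The triple $(R,a,b)$ is \emph{$r$-tight} if every $(a,b)$-path in $R$ meets every strong subdigraph of $R$ of cycle rank at least $r$.

\begin{lemma}\label{lem:tight}
If $(R,a,b)$ is $r$-tight and $\crank(R)\ge g^k(r)$, then $R$ contains a $k$-track from $a$ to $b$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, take any $(a,b)$-path.
For $k\ge1$, condition $(\ast)$ gives disjoint strong subdigraphs $B_1,\dots,B_{3m}$ of $R$ of cycle rank at least $g^{k-1}(r)\ge r$.
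Form $R^*$ from $R$ by identifying the vertices of each $B_i$ to a vertex $v_i$ and deleting loops. We regard the edges of $R^*$ as edges of $R$.

Choose a path $P^*$ in $R^*$ from the image of $a$ to the image of $b$.
If $v_i$ lies on $P^*$, let $a_i$ and $b_i$ be the vertices at which $P^*$ enters and leaves $B_i$; here $a_i=a$ if $a\in V(B_i)$, and $b_i=b$ if $b\in V(B_i)$.
Inserting an arbitrary $(a_i,b_i)$-path of $B_i$ for each such $i$ turns $P^*$ into an $(a,b)$-path $P$ of $R$.
By tightness, $P$ meets every $B_i$, so every $v_i$ lies on $P^*$.
As the inserted paths were arbitrary, every triple $(B_i,a_i,b_i)$ is $r$-tight.
By induction, $B_i$ contains a $(k-1)$-track from $a_i$ to $b_i$.

Since $R^*$ is strong, we can apply Lemma~\ref{lem:ears} to $P^*$ and a path from its end to its start.
Replacing each $v_i$ by $B_i$ in the resulting cycles gives a strong chain in $G$, so there are fewer than $m$ ears.
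Hence the span of some ear $E^*$ contains four of the vertices $v_i$.
Two of them, say $v_1$ and later $v_2$, are internal vertices of this span.

View $E^*$ as a path in $R$. If one of its ends lies in some $B_i$ but not on $P$, prolong it inside $B_i$ until it reaches $P$.
We obtain a back ear of $P$ that avoids $B_1\cup B_2$, starts after $b_2$, and ends before $a_1$.
Add this ear to $P$, and replace $a_1Pb_1$ and $a_2Pb_2$ by the $(k-1)$-tracks in $B_1$ and $B_2$.
The result is a $k$-track from $a$ to $b$, in which the two $(k-1)$-tracks are prolonged along $P$ to the ends of the ear.
\end{proof}

\begin{lemma}\label{lem:treechain}
If $\crank(G)\ge g^{km}(1)$, then $G$ has $\treeCh_k$ as a butterfly minor.
\end{lemma}
\begin{proof}
For $i\in[m]$, let $r_i=g^{k(m-i)}(1)$.
Choose a longest strong chain $H_1,\dots,H_\ell$ with $\ell\ge2$ and $\crank(H_\ell)\ge r_\ell$.
There is one, since we can list a strong component of largest cycle rank twice. Note that $\ell<m$.

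Pick a vertex $x$ of $H_{\ell-1}$, lying also in $H_{\ell-2}$ if $\ell\ge3$.
In $H_{\ell-1}$, take a shortest path from $x$ to $H_\ell$ and a shortest path from $H_\ell$ to $x$.
Let $a$ and $b$, respectively, be their only vertices in $H_\ell$.

We claim that $(H_\ell,a,b)$ is $r_{\ell+1}$-tight.
Suppose that $H_\ell$ contains an $(a,b)$-path $P$ and a strong subdigraph $B$ that avoids $P$ and has $\crank(B)\ge r_{\ell+1}$.
Let $H'$ be the union of $P$ and the two shortest paths.
Then $H'$ is a strong subdigraph of $H_{\ell-1}\cup H_\ell$ that contains $x$ and avoids $B$.
Thus $H_1,\dots,H_{\ell-2},H',H_\ell,B$ is a strong chain of length $\ell+1$, contrary to our choice.

As $\crank(H_\ell)\ge r_\ell=g^k(r_{\ell+1})$, Lemmas~\ref{lem:tight} and~\ref{lem:track} complete the proof.
\end{proof}

\section{Lemmas on linked sets and grids}\label{sec:grids}

This section is needed only to establish $(\ast)$ without the directed grid theorem.

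For $T\subseteq V(G)$, a \emph{$T$-path} is a path with distinct ends in $T$ and no internal vertex in $T$.
We call $T$ \emph{linked} if, for all disjoint $A,B\subseteq T$ and all $X\subseteq V(G)$ with $|X|<\min(|A|,|B|)$, some $T$-path from $A$ to $B$ avoids $X$.
If moreover $|A|=|B|$, then Menger's theorem in $G-(T\setminus(A\cup B))$ gives $|A|$ disjoint $T$-paths from $A$ to $B$.
Our goal is Lemma~\ref{lem:linked}, which finds a long strong chain when $T$ is large and linked and $G-T$ has small cycle rank.

\begin{lemma}\label{lem:web}
Let $G$ have no strong chain of length $m$, and let $T$ be a linked set that is sufficiently large in terms of $m$ and $q$.
Then there are linkages $\{P_1,\dots,P_q\}$ and $\{Q_1,\dots,Q_q\}$ of $T$-paths such that every $P_i$ meets every $Q_j$ outside $T$.
\end{lemma}
\begin{proof}
Suppose not. Let $\varepsilon=1/(4m^2)$, and let $\ell$ be large in terms of $q$ and $\varepsilon$.
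Between any two linkages of $\ell$ many $T$-paths, there are fewer than $\varepsilon\ell^2$ intersecting pairs.
Otherwise the K\H{o}v\'ari--S\'os--Tur\'an theorem gives $3q$ paths of the first that all meet $3q$ paths of the second.
We could then keep $q$ of the former and discard the at most $2q$ of the latter that contain one of their ends.

We greedily assign $T$-paths $P(a,b)$ to pairs $(a,b)\in T\times T$.
As long as there are disjoint $\ell$-sets $A,B\subseteq T$ such that all pairs in $A\times B$ are unassigned, take a linkage of $\ell$ many $T$-paths from $A$ to $B$, and assign each path to the pair of its ends.
At the end, the unassigned pairs with $a\ne b$ form a bipartite graph without $K_{\ell,\ell}$.
As $T$ is large, at most $\varepsilon|T|^2$ pairs are unassigned, including those with $a=b$.
We used at most $|T|^2/\ell$ linkages, so at most $(|T|^2/\ell)^2\cdot\varepsilon\ell^2=\varepsilon|T|^4$ ordered pairs of assigned paths intersect.

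Choose $t_0,\dots,t_m\in T$ independently and uniformly at random, and let
\[H_i=P(t_{i-1},t_i)\cup P(t_i,t_{i-1})\qquad\text{for }i\in[m].\]
Each $H_i$ is undefined with probability at most $2\varepsilon$.
For $|i-j|\ge2$, the pairs $(t_{i-1},t_i)$ and $(t_{j-1},t_j)$ are independent, so $H_i$ and $H_j$ are defined and intersect with probability at most $4\varepsilon$.
Since $2\varepsilon m+4\varepsilon\binom m2<1$, for some choice none of these events occurs.
Then $H_1,\dots,H_m$ is a strong chain, a contradiction.
\end{proof}

The next lemma serves the same purpose as~\cite[(4.6)]{RRST}.

\begin{lemma}\label{lem:walk}
Let $K$ be a digraph on $p=h^2$ vertices that has a walk through all its vertices.
Then $K$ has a walk of length at most $p^2$ on which some $h$ vertices occur exactly once each.
\end{lemma}
\begin{proof}
Let $W$ be a shortest walk through all vertices.
Its length is at most $p^2$, since consecutive first visits can be joined by paths.
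We may assume that fewer than $h$ vertices occur exactly once on $W$.
Removing them cuts $W$ into at most $h$ subwalks.
If one of these traversed a cycle, then every internal vertex of the cycle would occur elsewhere on $W$, and the cycle could be omitted.
So all these subwalks are paths.
Together they contain more than $h(h-1)$ vertices, so one of them has at least $h$ vertices and is the desired walk.
\end{proof}

\paragraph{Grids.}
A \emph{grid} $\Gamma$ consists of two numbered linkages, the \emph{rows} and the \emph{columns}, such that each row intersects each column in a non-empty path, each row meets the columns in increasing order, and each column meets the rows in increasing order.
We picture rows as running from left to right and columns as running downwards, and we call both \emph{lines}.
For non-empty sets $I$ of rows and $J$ of columns, the grid $\Gamma[I,J]$ is obtained by keeping only these lines, each shortened to the smallest subpath containing its intersections with the kept lines of the other kind.

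\begin{lemma}\label{lem:grid}
Let $h$ be even, and let $G$ have no strong chain of length $m$.
Let $T$ be a linked set with $\crank(G-T)<r$ that is sufficiently large in terms of $m$, $r$, and $h$.
Then there are a grid in $G$ with $h$ rows and $h$ columns, a partition $(U,U')$ of $V(G)\setminus T$, and a set $Y$ of fewer than $r$ vertices such that
\begin{enumerate}
\item the rows are $T$-paths that avoid $Y$,
\item the left $h/2$ columns lie in $U$ and the right $h/2$ columns lie in $U'$, and
\item $Y$ meets every edge from $U'$ to $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p=h^2$, $n=hp^2\,2^{p^2}$, and $q'=p+2nr$, and let $q$ be large in terms of $q'$.
Take paths $P_i$ and $Q_j$ from Lemma~\ref{lem:web}, and choose a common vertex $z(i,j)\notin T$ of $P_i$ and $Q_j$ for all $i,j\in[q]$.
Let $\prec$ be the order of $V(G)\setminus T$ given by Lemma~\ref{lem:order}.

\medskip\noindent
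\textbf{Step 1: sorting the intersections.}
This is a lexicographic Ramsey argument as in~\cite{FG}.
Colour each set $\{i<i'<j<j'\}\subseteq[q]$ by the relative order of $z(i,j)$, $z(i,j')$, $z(i',j)$, and $z(i',j')$.
Take a monochromatic set of size $2q'$. Keep the paths $P_i$ indexed by its lower half and the paths $Q_j$ indexed by its upper half, and renumber each family by $[q']$.
Now all $2\times2$ subarrays of $z$ are ordered alike.
As $q'\ge3$, after possibly reversing the numberings, $z$ increases in each argument.
Moreover, either $z(i',j)\prec z(i,j')$ for all $i<i'$ and $j<j'$, or the opposite holds for all of them.
In the second case we exchange the two linkages. Thus
\[z(i,j)\prec z(i',j')\qquad\text{for all $i,i'$ and all $j<j'$.}\]

\noindent
\textbf{Step 2: slicing.}
We can therefore cut $\prec$ into consecutive intervals $V_1,\dots,V_n$ such that each $V_c$ contains $z(1,j),\dots,z(q',j)$ for at least $2r$ values of $j$.
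For $c\in[n-1]$, let $Y_c$ be a set of fewer than $r$ vertices that meets all edges from $V_{c+1}\cup\dots\cup V_n$ to $V_1\cup\dots\cup V_c$. Let $Y_0=Y_n=\emptyset$.
At least $p$ of the paths $P_i$, say $P_1,\dots,P_p$, avoid all the sets $Y_c$.
These paths never move from an interval to an earlier one.

For each $c$, one of the $2r$ paths $Q_j$ belonging to $V_c$ avoids $Y_{c-1}\cup Y_c$.
This path cannot leave $V_c$ and come back.
So it has a subpath $S_c$ inside $V_c$ that meets all of $P_1,\dots,P_p$.

\medskip\noindent
\textbf{Step 3: building the columns.}
Let $K_c$ be the digraph on $[p]$ in which $(i,i')$ is an edge if $i\ne i'$ and $S_c$ has a subpath from $P_i$ to $P_{i'}$ with no internal vertex in $P_1\cup\dots\cup P_p$. Call such a subpath a \emph{bridge}.
Following $S_c$ gives a walk through all vertices of $K_c$.
By the choice of $n$, there are $hp^2$ values of $c$ for which $K_c$ is the same digraph $K$.
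Divide them into $h$ consecutive groups of size $p^2$.
Let $i_0i_1\cdots i_\ell$ be the walk in $K$ given by Lemma~\ref{lem:walk}.
Our rows are the paths $P_i$ for $h$ indices $i$ that occur exactly once on this walk, numbered in order of occurrence.

Each group yields one column, as follows.
Let $c_1<\dots<c_\ell$ be members of the group.
Take a bridge in $S_{c_1}$ from $P_{i_0}$ to $P_{i_1}$, continue along $P_{i_1}$ to a bridge in $S_{c_2}$ from $P_{i_1}$ to $P_{i_2}$, and so on.
This is a path, because the bridges lie in successive intervals and two segments used on the same $P_i$ share no interval.
It intersects each row in a path, and it meets the rows in order.
Columns from different groups lie in disjoint ranges of intervals, so they are disjoint and each row meets them in order.

Finally, let $V_c$ be the last interval met by column $h/2$. Set $U=V_1\cup\dots\cup V_c$, $U'=V_{c+1}\cup\dots\cup V_n$, and $Y=Y_c$.
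\end{proof}

\paragraph{Return paths.}
A \emph{return path} of a grid $\Gamma$ is a path from the last vertex of a column to the first vertex of a row that has no internal vertex in $\Gamma$.

\begin{lemma}\label{lem:return}
Let $G$ have no strong chain of length $m$, and let $s=(2m+1)^2+1$.
For every grid $\Gamma$ in $G$, some set of fewer than $s$ vertices meets all return paths of $\Gamma$.
\end{lemma}
\begin{proof}
Otherwise, Menger's theorem gives $s$ disjoint return paths.
Let $n=2m+2$.
By the Erd\H{o}s--Szekeres theorem, we can select $R_1,\dots,R_n$ among them as follows.
Their first vertices $y_1,\dots,y_n$ are numbered from right to left, with $R_i$ starting at $y_i$.
Their last vertices $x_1,\dots,x_n$ are numbered from top to bottom.
Either $R_i$ ends at $x_i$ for all $i$, or $R_i$ ends at $x_{n+1-i}$ for all $i$.

Let $L(i,j)$ be the path that follows the row of $x_i$ to the column of $y_j$, and then follows this column to $y_j$.
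If $i<i'$ and $j<j'$, then $L(i',j')$ stays below the row of $x_i$ and to the left of the column of $y_j$, so it avoids $L(i,j)$.
Let $S_i$ be the union of the four paths $L(i',j')$ with $i',j'\in\{i,i+1\}$.
Then $S_i$ and $S_j$ are disjoint whenever $|i-j|\ge2$.

Let $F_i=S_i\cup R_i\cup R_{i+1}$.
For $i\in[m]$, put $H_i=F_i$ in the first case and $H_i=F_i\cup F_{n-i}$ in the second.
In both cases, the return paths in $H_i$ join its vertices $y_j$ bijectively to its vertices $x_j$, and $H_i$ is strong.
The digraphs $H_i$ and $H_{i+1}$ share $R_{i+1}$.
If $|i-j|\ge2$, then $H_i$ and $H_j$ use different return paths and disjoint parts of $\Gamma$.
So $H_1,\dots,H_m$ is a strong chain, a contradiction.
\end{proof}

To finish, we consider two subgrids.
A path from the end of the whole grid to its beginning either avoids the earlier subgrid, or meets it before it can meet the later one.
Either way, one of the two subgrids gets a return path.

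\begin{lemma}\label{lem:linked}
For all $m,r\in\N$ there is $\tau(m,r)\in\N$ with the following property.
If $G$ has a linked set $T$ with $|T|\ge\tau(m,r)$ and $\crank(G-T)<r$, then $G$ has a strong chain of length $m$.
\end{lemma}
\begin{proof}
Suppose that $G$ has no such chain.
Let $s$ be as in Lemma~\ref{lem:return} and let $u=2s+r$.
Take a grid $\Gamma$ and sets $U,U',Y$ from Lemma~\ref{lem:grid} with $h=6u$.
Divide the rows, from top to bottom, into blocks $I_1,I_2,I_3$ of size $2u$.
Divide the columns into the left half $J_1$ and the right half $J_2$.

Let $\Gamma_2=\Gamma[I_2,J_2]$, and let $X_2$ be a set of fewer than $s$ vertices that meets all its return paths.
Let $I_1'$ and $J_1'$ consist of the lines in $I_1$ and $J_1$ that avoid $X_2$.
Let $\Gamma_1=\Gamma[I_1',J_1']$, and let $X_1$ be a set of fewer than $s$ vertices that meets all its return paths.
Since the rows avoid $Y$, the grid $\Gamma_1$ lies in $U$ and the grid $\Gamma_2$ lies in $U'$.

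Put $X=X_1\cup X_2\cup Y$, and call a line of $\Gamma$ \emph{free} if it avoids $X$.
As $|X|<u$, each of the five blocks has more than $|X|$ free lines.
The free lines of $I_1$ and $J_1$ belong to $I_1'$ and $J_1'$.
Since $T$ is linked, some $T$-path $R$ avoiding $X$ runs from the last vertex of a free row $P_3\in I_3$ to the first vertex of a free row $P_1\in I_1$.

\medskip\noindent
\textbf{Case 1:} $R$ avoids $\Gamma_1$.

Start on a free column of $J_1$, at its last vertex in $\Gamma_1$.
Go down to $P_3$, follow $P_3$ to its end, traverse $R$, and follow $P_1$ to its first vertex in $\Gamma_1$.
This walk avoids $X_1$ and meets $\Gamma_1$ only at its ends.
So it contains a return path of $\Gamma_1$ that avoids $X_1$, a contradiction.

\medskip\noindent
\textbf{Case 2:} $R$ contains a vertex $v$ of $\Gamma_1$.

As $v\in U$ and $R$ is a $T$-path avoiding $Y$, no vertex of $R$ before $v$ lies in $U'$. So $R$ avoids $\Gamma_2$ up to $v$.
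Start on a free column of $J_2$, at its last vertex in $\Gamma_2$.
Go down to $P_3$, follow $P_3$ to its end, and follow $R$ to $v$.
If $v$ is not on a column of $J_1'$, move right along its row until such a column is reached.
Go down this column to a free row of $I_2$, and follow that row to its first vertex in $\Gamma_2$.
All lines used are free or belong to $I_1'\cup J_1'$, so this walk avoids $X_2$.
It meets $\Gamma_2$ only at its ends.
So it contains a return path of $\Gamma_2$ that avoids $X_2$, again a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bound}}\label{sec:proof}

It remains to provide the function $g$ of Section~\ref{sec:tight}.

\begin{lemma}\label{lem:split}
If $D$ has no strong chain of length $m$ and $\crank(D)\ge r+\tau(m,r)$, then $D$ contains two disjoint strong subdigraphs of cycle rank at least $r$.
\end{lemma}
\begin{proof}
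Let $\mathcal{F}$ be the set of strong subdigraphs of $D$ of cycle rank at least $r$, and suppose that any two of them intersect.
Let $T$ be a smallest set of vertices that meets all members of $\mathcal{F}$.
Then $\crank(D-T)<r$, and hence $|T|\ge\tau(m,r)$.
By Lemma~\ref{lem:linked}, we reach a contradiction once we show that $T$ is linked.

Let $A,B\subseteq T$ be disjoint and let $|X|<\min(|A|,|B|)$.
The set $(T\setminus A)\cup X$ is smaller than $T$, so some $H_A\in\mathcal{F}$ avoids it. This $H_A$ meets $T$, and therefore meets $A$.
Choose $H_B$ in the same way.
As $H_A$ and $H_B$ intersect, their union is strong. It avoids $X$ and meets $T$ only in $A\cup B$.
A shortest path from $A$ to $B$ in this union is a $T$-path that avoids $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=6k^2$, let $\sigma(r)=r+\tau(m,r)$, and let $g=\sigma^{\lceil\log 3m\rceil}$.
We show that $f(k)=g^{km}(1)$ suffices. Let $\crank(G)\ge f(k)$.
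If $G$ has a strong chain of length $m$, then Lemma~\ref{lem:chain} gives $\ladder_k$ or $\cycleCh_k$.
Otherwise Lemma~\ref{lem:split} applies to every subdigraph of $G$.
Each round of applications doubles the number of disjoint subdigraphs, so $g$ satisfies $(\ast)$.
Now Lemma~\ref{lem:treechain} gives $\treeCh_k$.
\end{proof}

For Theorem~\ref{thm:bound}, we replace Section~\ref{sec:grids} by the one fact about directed treewidth that we need.
Any family of pairwise intersecting strong subdigraphs of $G$ is met by some set of at most $\dtw(G)+1$ vertices.
Indeed, it would otherwise define a haven of order $\dtw(G)+2$, contrary to~\cite[(3.1)]{JRST}.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $m=6k^2$ and $w=\dtw(G)+1$.
By Lemma~\ref{lem:chain}, $G$ has no strong chain of length $m$.
Suppose that a subdigraph $D$ of $G$ has no two disjoint strong subdigraphs of cycle rank at least $r$.
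Then some set of at most $w$ vertices meets all of them, and so $\crank(D)<r+w$.
Hence $(\ast)$ holds with $g(r)=r+w\lceil\log 3m\rceil$.
By Lemma~\ref{lem:treechain}, we have $\crank(G)<g^{km}(1)=1+kmw\lceil\log 3m\rceil$.
\end{proof}

The directed grid theorem~\cite{KK} says that directed treewidth at least $f_{\dtw}(n)$ forces the cylindrical grid of order $n$ as a butterfly minor.
That digraph consists of $n$ concentric cycles of length $2n$, where consecutive cycles are joined outwards at odd positions and inwards at even positions.
As noted in~\cite{HKLW}, it has $\cycleCh_{n+1}$ as a butterfly minor.
For $n\ge2$, keep the edges between cycles $i$ and $i+1$ at positions $2,3$ when $i$ is odd, and at positions $4,5$ when $i$ is even.
Observation~\ref{obs:contract} then turns a subpath of each cycle into one vertex, and the rest of the first cycle supplies one more.
Thus $\dtw(G)+1\le f_{\dtw}(k-1)$ in Theorem~\ref{thm:bound} when $k\ge2$, which gives the bound on $f$ stated in the introduction.

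\section{Conclusion}\label{sec:conclusion}

Any proof of Theorem~\ref{thm:main} from first principles also proves Younger's conjecture~\cite{RRST}, which explains the presence of Section~\ref{sec:grids}.
To see this, let $G$ have no $n$ disjoint cycles.
Each obstruction of order $2n$ has $n$ disjoint cycles, so $\crank(G)<f(2n)$.
In each round of the deletion process, fewer than $n$ strong components contain a cycle.
Therefore some set of fewer than $nf(2n)$ vertices meets all cycles of $G$.

The only expensive step in our proof is Lemma~\ref{lem:split}, because its bound grows quickly with $r$ and is iterated.
The directed grid theorem shows that the dependence of $\tau(m,r)$ on $r$ is unnecessary in that lemma.

\begin{question}
Is there a comparably short proof of Lemma~\ref{lem:split} in which $\tau(m,r)$ is replaced by a function of $m$ alone?
\end{question}

\end{document}
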